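\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Gorenstein liaison, one monomial at a time]{Monomial ideals and Gorenstein liaison, one monomial at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Migliore and Nagel proved that a sufficiently general lifting of an Artinian monomial ideal lies in the Gorenstein liaison class of a complete intersection (is glicci), and, by a second argument, that Cohen-Macaulay Borel-fixed ideals are glicci. We obtain both theorems from one short induction. Adjoining a socle monomial to the ideal is achieved by four explicit links, three of which are complete intersection links. The only result from liaison theory that we use is the basic theorem of Peskine and Szpiro. The lifting need not be general, and the ground field is arbitrary.
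\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

In codimension two, every arithmetically Cohen-Macaulay scheme can be linked to a complete intersection by means of complete intersections. This is Gaeta's theorem, and it fails in higher codimension. Allowing arithmetically Gorenstein schemes as links gives much more freedom, but such schemes are harder to produce. A scheme or ideal that reaches a complete intersection by links of this kind is called {\em glicci}, and much of the subject has been guided by the following problem.

\begin{question}[\cite{KMMNP}] \label{mainq}
Can an arithmetically Cohen-Macaulay subscheme of projective space fail to be glicci?
\end{question}

Migliore and Nagel \cite{MN2} gave two kinds of evidence that it cannot. Their first main result (\cite{MN2}, Theorem 3.1) says that the reduced unions of linear varieties obtained by lifting Artinian monomial ideals are glicci. Their second (\cite{MN2}, Theorem 3.5) says that Cohen-Macaulay Borel-fixed ideals are glicci. Both proofs slice the ideal according to the powers of one variable and use induction on the codimension. They draw on the lifting theory of \cite{MN1}, on the basic double G-linkage of \cite{KMMNP}, and on the behavior of liaison under hypersurface sections or cones. Basic double G-linkage needs a generically Gorenstein scheme to work on. This is why the first theorem has a genericity hypothesis and the second requires a separate construction.

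The same tool underlies several later results. Huneke and Ulrich \cite{HU2} adapted it to all Artinian monomial ideals, using inhomogeneous links. Nagel and R\"omer \cite{NR} applied it to weakly vertex decomposable complexes, and these include the polarizations of Artinian monomial ideals and of stable Cohen-Macaulay ideals (cf.\ \cite{murai}, \cite{FKRS}). By a different method, Mudrak \cite{mudrak} found explicit homogeneous links for Artinian monomial ideals in three variables with at most eight generators. Very recently, Somasundaram \cite{som} showed that over an infinite field all Cohen-Macaulay monomial ideals, and all homogeneous Cohen-Macaulay ideals of dimension at most two, are glicci. He passes to height two ideals in a Gorenstein ring and uses $N$-type resolutions, an extension of Rao's theorem, and the filtrations of maximal Cohen-Macaulay modules introduced by Casanellas, Drozd and Hartshorne \cite{CDH}.

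In this paper we give a direct proof of the two theorems of \cite{MN2} that needs none of this machinery. We enlarge the monomial ideal by one monomial at a time. On the lifted side this replaces an ideal $I$ by $I+(f)$, where $I:f$ is generated by linear forms. We write down four links joining $I$ to $I+(f)$, and verify them by a computation with ideal quotients whose essential point is the identity
\[
f\cdot (I:f) = (f) \cap I.
\]
Since nothing has to be reduced, the lifting may be as special as we like, and the Borel-fixed case is simply the case of the trivial lifting. The Cohen-Macaulay property of the lifted ideal comes out of the same induction.

The closest earlier work is \cite{CDH} and \cite{som}. The idea that one Gorenstein link, together with complete intersection links, can remove one layer of a filtration is taken from \cite{CDH}, and Lemma \ref{four} arose from making this explicit for a single cyclic layer. Our contribution is that lemma and the resulting proof. The glicci property of the further classes of ideals mentioned below is already contained in \cite{som}, at least over infinite fields.

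%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}

Let $K$ be a field, let $S = K[x_1,\dots,x_n]$, and let $R$ be any standard graded polynomial ring over $K$. All ideals are homogeneous. We call an ideal Cohen-Macaulay, Gorenstein or Artinian if it is proper and its quotient ring has this property. Two proper ideals $I$ and $I'$ are {\em linked} by a Gorenstein ideal $G$ if $G:I = I'$ and $G:I'=I$. An ideal is {\em glicci} if a finite chain of such links joins it to a complete intersection.

We will use the following classical result. It is the graded form of \cite{PS}, Proposition 1.3, applied to the Gorenstein ring $R/G$ (cf.\ also \cite{eisenbud}, Theorem 21.23).

\begin{theorem}[Peskine-Szpiro] \label{PS}
Let $G \subsetneq I$ be ideals of $R$ of the same height, with $G$ Gorenstein and $I$ Cohen-Macaulay. Then we have the following.
\begin{itemize}
\item[(i)] $G:I$ is Cohen-Macaulay of the same height, and $G:(G:I) = I$.
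\item[(ii)] $G:I$ is Gorenstein if and only if the module $I/G$ is cyclic.
\end{itemize}
\end{theorem}

It will be convenient to compute in a complete intersection ring $A = R/\mathfrak c$. We identify the ideals of $A$ with the ideals of $R$ that contain $\mathfrak c$. This respects ideal quotients, so Theorem \ref{PS} holds in $A$, and a link in $A$ is a link in $R$. A homogeneous non-zero-divisor of positive degree in $A$ generates a Gorenstein ideal of height one, which in $R$ is a complete intersection.

We now recall the lifting construction of \cite{MN1}.

\begin{definition} \label{lift}
A {\em lifting matrix} is a matrix $(L_{j,i})$ of linear forms in $R$, with $1 \leq j \leq n$ and $i \geq 1$, such that for each $N \geq 1$ the products
\[
F_j = L_{j,1} L_{j,2} \cdots L_{j,N}, \qquad 1 \leq j \leq n,
\]
form a regular sequence. For a monomial $m = x_1^{e_1} \cdots x_n^{e_n}$ we put
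\[
\bar m = \prod_{j=1}^n L_{j,1} \cdots L_{j,e_j}.
\]
The {\em lifting} of a monomial ideal $J \subset S$ is the ideal $\bar J \subset R$ generated by the $\bar m$ with $m \in J$.
\end{definition}

If $m$ divides $m'$ then $\bar m$ divides $\bar m'$, so it is enough to lift the minimal generators of $J$. Having infinitely many columns is no restriction. Indeed, a finite matrix whose row products form a regular sequence can be extended by repeating its last column, since this does not change the zero set of those products. Thus Definition \ref{lift} covers all the liftings and pseudo-liftings of \cite{MN2}. It also allows $L_{j,i} = x_j$ for all $i$, in which case $\bar J = JR$.

The next lemma is the diagonal case of the familiar determinant formula for nested complete intersections. We include a proof for completeness.

\begin{lemma} \label{colon}
Let $h_j, l_j \in R$ be forms of positive degree such that $h_1l_1,\dots,h_nl_n$ is a regular sequence. Put $C = (h_1l_1,\dots,h_nl_n)$, $P = (l_1,\dots,l_n)$ and $h = h_1 \cdots h_n$. Then
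\[
C : h = P \qquad \hbox{and} \qquad C:P = C + (h).
\]
\end{lemma}

\begin{proof}
A regular sequence of forms stays regular if we permute it or replace a term by a factor of positive degree. So if $uv,w_2,\dots,w_n$ is such a sequence, we may cancel $u$ modulo $(w_2,\dots,w_n)$ to get $(uv,w_2,\dots,w_n):u = (v,w_2,\dots,w_n)$. Doing this in one term after another gives $C:h = P$, and also
\[
C : h_1 \cdots h_{k-1} l_k = (l_1,\dots,l_{k-1},\, h_k,\, h_{k+1}l_{k+1},\dots,h_nl_n).
\]
Clearly $C+(h) \subset C:P$. Conversely, let $y \in C:P$. If $y \equiv h_1 \cdots h_{k-1} y'$ modulo $C$, then $y'$ lies in the ideal just displayed, so $y \in C + (h_1 \cdots h_k)$. Taking $k = 1,\dots,n$ in turn, we get $y \in C+(h)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Glicci Ideals}

We begin with the four links.

\begin{lemma} \label{four}
Let $A = R/\mathfrak c$ be a complete intersection ring and let $a,b,f \in A$ be homogeneous non-zero-divisors. Assume that $I$, $I' = I+(f)$ and $P = I:f$ are Cohen-Macaulay ideals of height one, that neither $I$ nor $I'$ is principal, and that
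\[
a \in I, \qquad bI \subset (a), \qquad (a):P = (a,bf).
\]
Then $G = (bf):a$ is Gorenstein, and there is a chain of links
\[
I \ \stackrel{(a)}{\sim} \ I_1 \ \stackrel{(b)}{\sim} \ I_2 \ \stackrel{G}{\sim} \ I_3 \ \stackrel{(f)}{\sim} \ I'.
\]
\end{lemma}

\begin{proof}
If an ideal $M$ contains non-zero-divisors $s$ and $t$, then $(st):M$ is contained in both $(s)$ and $(t)$. Cancelling $s$ or $t$ shows that
\begin{equation} \label{swap}
s \cdot [(t):M] = (st):M = t \cdot [(s):M].
\end{equation}

Put $I_1 = (a):I$, $I_2 = (b):I_1$ and $I_3 = (f):I'$. Since $I$ and $I'$ are not principal, Theorem \ref{PS} gives the first and the last link. The ideal $I_1$ contains $a$ and $b$, and $(a):I_1 = I$. Hence (\ref{swap}) yields
\[
aI_2 = bI.
\]
In particular $I_2$ is not principal, so $I_2 \neq A$. Thus $(b) \subsetneq I_1$, and Theorem \ref{PS} gives the second link and shows that $I_2$ is Cohen-Macaulay of height one.

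Next let $M = (a,bf) = (a):P$, so that $G = (bf):M$. Since $(a) \subsetneq I \subset P$, the ideal $M$ is Cohen-Macaulay of height one and $(a):M = P$. Now (\ref{swap}) yields
\[
aG = bfP.
\]
As $fP \subset I$, the last two displays show that $G \subset I_2$. In particular $G \neq A$, so $(bf) \subsetneq M$. The module $M/(bf)$ is generated by $a$. Hence $G$ is Gorenstein of height one, by Theorem \ref{PS}.

Finally, using $fP = (f) \cap I$, we compute
\[
G : I_2 = aG : aI_2 = fP : I = [(f) \cap I] : I = (f):I = (f):I' = I_3.
\]
Since $I_3 \neq A$ we have $G \subsetneq I_2$, and Theorem \ref{PS} gives the third link.
\end{proof}

We can now prove the main theorem. It contains Theorem 3.1 of \cite{MN2}, which is the case of a sufficiently general lifting matrix.

\begin{theorem} \label{main-th}
Let $J \subset S$ be an Artinian monomial ideal. For any lifting matrix, the ideal $\bar J \subset R$ is Cohen-Macaulay of height $n$ and is glicci.
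\end{theorem}

\begin{proof}
If $n=1$ then $\bar J$ is principal, so assume $n \geq 2$. We use induction on $\dim_K S/J$. If this number is $1$ then $\bar J = (L_{1,1},\dots,L_{n,1})$ is a complete intersection. Otherwise, let $m = x_1^{e_1} \cdots x_n^{e_n}$ be a monomial of largest degree outside $J$, and put
\[
I = \bar J, \qquad f = \bar m, \qquad I' = I + (f).
\]
Then $I'$ is the lifting of the proper ideal $J+(m)$. By induction it is Cohen-Macaulay of height $n$ and glicci.

Take $N = \deg m + 2$, so that $I$ and $I'$ are generated in degrees less than $N$. The ideal $C = (F_1,\dots,F_n)$ is contained in $I$, because $x_j^N \in J$. Cut each row at the entry $l_j = L_{j,e_j+1}$:
\[
F_j = \underbrace{L_{j,1} \cdots L_{j,e_j}}_{f_j} \cdot \, l_j \cdot \underbrace{L_{j,e_j+2} \cdots L_{j,N}}_{b_j}.
\]
Then $f = f_1 \cdots f_n$. Put $b = b_1 \cdots b_n$ and $P = (l_1,\dots,l_n)$. We make three observations.
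\begin{itemize}
\item[(1)] $fP \subset I$. Indeed, $l_j f$ is the lifting of $x_j m \in J$.

\item[(2)] $bI \subset C$. Indeed, a monomial $m' \in J$ does not divide $m$, so it is divisible by some $x_j^{e_j+1}$, and then $F_j$ divides $b \, \bar m'$.

\item[(3)] $C:bf = P$ and $C:P = C+(bf)$. This is Lemma \ref{colon} with $h_j = f_jb_j$.
\end{itemize}
Together they give $P \subset I:f \subset C:bf = P$. Hence $I:f = P$, and the exact sequence
\begin{equation} \label{seq}
0 \to (R/P)(-\deg f) \stackrel{\cdot f}{\longrightarrow} R/I \to R/I' \to 0
\end{equation}
shows that $I$ is Cohen-Macaulay of height $n$.

Now let $\mathfrak c = (F_1 - F_n,\dots,F_{n-1}-F_n)$ and $A = R/\mathfrak c$. The forms $F_j$ all have the same image $a$ in $A$, and $A/(a) = R/C$. So $A$ is a complete intersection and $a$ is a non-zero-divisor. Since $bf$ divides $a^n$, the elements $b$ and $f$ are non-zero-divisors as well. The ideals $I$ and $I'$ need at least $n \geq 2$ generators in $R$. They need just as many in $A$, because $R$ and $A$ agree in degrees less than $N$. Thus, by (2) and (3), Lemma \ref{four} applies. It links $I$ to $I'$, so $I$ is glicci.
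\end{proof}

The second main result of \cite{MN2} is a special case. As in that paper, we call a monomial ideal $J$ {\em Borel-fixed} if $x_i m \in J$ implies $x_j m \in J$ for all monomials $m$ and all $j<i$. (In positive characteristic such ideals are usually called strongly stable.)

\begin{corollary} \label{BF}
Every Artinian monomial ideal is glicci, and so is every Cohen-Macaulay Borel-fixed monomial ideal.
\end{corollary}

\begin{proof}
Theorem \ref{main-th} with $L_{j,i} = x_j$ shows that an Artinian monomial ideal is glicci, both in its own ring and after adjoining variables.

Let $J \subset S$ be Borel-fixed and Cohen-Macaulay of height $c$. Each associated prime of $J$ has height $c$, is generated by variables, and has the form $J:m$ for a monomial $m$. If it contains $x_i$, then it contains all $x_j$ with $j<i$. So $(x_1,\dots,x_c)$ is the only associated prime. Hence $J$ contains powers of $x_1,\dots,x_c$, while the other variables are non-zero-divisors modulo $J$ and so divide no minimal generator. Thus $J$ is extended from an Artinian monomial ideal of $K[x_1,\dots,x_c]$.
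\end{proof}

\begin{remark}
For $n \geq 2$ the proof of Theorem \ref{main-th} reaches a linear ideal after $4(\dim_K S/J - 1)$ links, and all of them are explicit. With $h_j = F_j/l_j$ and $h = h_1 \cdots h_n$, the equation $aG = bfP$ shows that the four linking ideals in each step are
\[
(F_1,\dots,F_n), \qquad \mathfrak c + (b), \qquad \mathfrak c + (h/h_1,\dots,h/h_n), \qquad \mathfrak c + (f).
\]
The third belongs to the family of Gorenstein ideals that Herzog \cite{herzog} attached to a sequence and a matrix. If $\dim R > n$ then all ideals in the chain are saturated, being Cohen-Macaulay of height $n$, so these are links of projective subschemes.
\end{remark}

\begin{example}
Let $J = (x,y,z)^2 \subset K[x,y,z]$, with the trivial lifting. Complete intersection links alone cannot take $J$ to a complete intersection (\cite{HU1}, Corollary 5.13). Choose $m = z$. Then $N=3$ and $\mathfrak c = (x^3-z^3,\, y^3-z^3)$, and the linking ideals are
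\[
(x^3,y^3,z^3), \qquad \mathfrak c + (x^2y^2z), \qquad \mathfrak c + (x^2y^2,x^2z^2,y^2z^2), \qquad (x^3,y^3,z).
\]
Their colengths are $27$, $45$, $28$ and $9$. The ideals in the chain have colengths $4$, $23$, $22$, $6$ and $3$, and the last one is $(x,y)^2+(z)$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Further Comments}

Monomials served only to make the elements $a$ and $b$ explicit. Although it is not needed above, we record that such elements exist in general.

\begin{proposition} \label{general}
Assume that $K$ is infinite. Let $I \subset R$ be an ideal and let $f$ be a form such that $I' = I+(f)$ is Cohen-Macaulay and $P = I:f$ is Gorenstein, both of height $c \geq 2$. Then $I$ is linked to $I'$ in four steps.
\end{proposition}

\begin{proof}
By (\ref{seq}), $I$ is Cohen-Macaulay of height $c$. Choose $N$ larger than $\deg f$ and the degrees of the minimal generators of $I$. Let $C \subset I$ be a complete intersection of $c$ forms of degree $N$. Since $R/I'$ is a maximal Cohen-Macaulay module over the Gorenstein ring $R/C$, we have $\operatorname{Ext}^1_{R/C}(R/I',R/C) = 0$ (\cite{BH}, Theorem 3.3.10). Dualizing (\ref{seq}) therefore shows that multiplication by $f$ maps $(C:I)/C$ onto $(C:P)/C$. The latter module is non-zero and cyclic, by Theorem \ref{PS} applied to $C:P$. So there is a non-zero form $b \in C:I$ with $C:P = C+(bf)$.

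No prime of height less than $c$ contains the vector space $C_N$. Hence we can successively pick $g_1,\dots,g_{c-1} \in C_N$ such that $bf,g_1,\dots,g_{c-1}$ is a regular sequence. Complete the $g_i$ to a basis of $C_N$ by a form $a$, and put $A = R/(g_1,\dots,g_{c-1})$. Then $a$, $b$ and $f$ are non-zero-divisors in $A$. As before, the choice of $N$ ensures that $I$ and $I'$ are not principal in $A$. Now apply Lemma \ref{four}.
\end{proof}

We close with two remarks on the scope of the method.

\begin{enumerate}
\item Proposition \ref{general} gives quick proofs of some results of \cite{som}. If $I$ is a homogeneous Artinian ideal other than the maximal ideal, take for $f$ a form of largest degree outside $I$. Then $I:f$ is the maximal ideal, so $I$ is glicci by induction on the colength. Similarly, let $Z$ be a finite set of at least two $K$-rational points in projective space, and let $p \in Z$. Then $I_{Z \setminus \{p\}}/I_Z$ is isomorphic to a non-zero homogeneous ideal of $R/I_p$, a polynomial ring in one variable. So it is cyclic with annihilator $I_p$, and $Z$ is glicci by induction on the number of points. (In both cases height one is trivial.)

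\item Our argument needs a chain of ideals whose successive quotients are cyclic Gorenstein modules of the same dimension. It therefore does not settle Question \ref{mainq}. Can every Cohen-Macaulay ideal be linked to one that admits such a chain ending in a complete intersection? By Proposition \ref{general}, this would show that every Cohen-Macaulay ideal is glicci.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
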